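\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Sharp Noise Thresholds for the Successive Projection Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The successive projection algorithm (SPA) recovers the $r$ vertices of a latent simplex from noisy data points. Its classical analysis requires a relative noise level of order $1/(\sqrt r\,\kappa^2)$, where $\kappa$ is the conditioning of the vertices. Barbarino and Gillis showed that the resulting error bound is tight, and that a noise level of order $1/\kappa$ is allowed when $r=2$. In this paper, we determine how much noise SPA tolerates for all $r$ and $\kappa$. The threshold is of order $1/(\kappa+\sqrt r)$, and it equals $(1+o(1))/(4\kappa+\sqrt{16\kappa^2+r})$ as $r+\kappa\to\infty$. For SPA preconditioned with the minimum-volume ellipsoid, the threshold is $(1-o(1))/\sqrt r$, which improves the known bound by a factor of order $r$. For SPA preconditioned with itself, it is of order $1/(\kappa+\sqrt r)$ when $\kappa\le\exp(\sqrt r)$, and it stays bounded away from zero when $r$ is fixed. The known error bounds remain valid at these larger noise levels.
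\end{abstract}

\section{Introduction}

In separable simplex-structured matrix factorization, one observes $X=WH+N\in\R^{m\times n}$, where
\begin{itemize}
\item $W=[w_1,\dots,w_r]\in\R^{m\times r}$ has rank $r\ge2$, and its columns are the unknown vertices;
\item $H\in\R^{r\times n}_+$ has column sums at most one and is separable, that is, all columns of $I_r$ appear in $H$;
\item every column of the noise $N$ has Euclidean norm at most $\ve$.
\end{itemize}
We keep these assumptions throughout, and call $(W,H,N)$ an \emph{instance}. The task is to find one column of $X$ close to each vertex. It arises in chemometrics~\cite{Araujo}, hyperspectral imaging~\cite{GV14} and topic modeling~\cite{Arora}.

The successive projection algorithm (SPA)~\cite{Araujo} makes the same choices as QR with column pivoting~\cite{BG65}. Let $P_0=I_m$. For $k=1,\dots,r$, SPA extracts a column $x_k$ of $X$ maximizing $\|P_{k-1}x_k\|$, and defines $P_k$ as the orthogonal projector onto $\{x_1,\dots,x_k\}^\perp$. Its \emph{error} is $\min_\pi\max_k\|x_k-w_{\pi(k)}\|$, where $\pi$ runs over the permutations. With $K(W)=\max_k\|w_k\|$ and $\K(W)=K(W)/\sigma_r(W)$, the standard guarantee reads as follows.

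\begin{theorem}[{\cite[Theorem 3]{GV14}}]\label{th:GV}
If
\[
\ve<\min\Big\{\frac1{2\sqrt{r-1}},\frac14\Big\}\frac{\sigma_r(W)}{1+80\K^2(W)},
\]
then the error of SPA is at most $(1+80\K^2(W))\ve$.
\end{theorem}

Barbarino and Gillis~\cite{BG} proved that the conclusion of Theorem~\ref{th:GV} is tight for $r\ge3$. They also proved that, for $r=2$, the hypothesis can be relaxed to $\ve\le\mathcal O(\sigma_r(W)/\K(W))$, with error $\mathcal O(\ve\K(W))$. We look for the weakest hypothesis for every $r$. Since an error bound says nothing once it exceeds the size of the simplex, we measure success through the weights of the extracted columns, in the spirit of \cite[Theorem~3]{BG}.

\begin{definition}\label{def}
The \emph{impurity} of $r$ extracted columns $x_k=Wh_k+n_k$ is $\delta=\min_\pi\max_k\,(1-h_k(\pi(k)))$. An algorithm \emph{identifies the vertices} if $\delta<1/2$ however ties are broken. Its \emph{noise threshold} $\ve^*(r,\kappa)$ is the supremum of the $\ve$ for which it identifies the vertices of every instance with $r$ vertices, $\sigma_r(W)\ge1$ and $K(W)\le\kappa$.
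\end{definition}

The impurity controls the error, since the triangle inequality gives
\begin{equation}\label{eq:err}
\text{error}\le\ve+2K(W)\,\delta .
\end{equation}
Our main result covers SPA and the two preconditioned variants studied in~\cite{BG}, SPA$^2$ and MVE-SPA, which are recalled in Section~\ref{sec:known}.

\begin{theorem}\label{th:main}
Let $r\ge2$ and $\kappa\ge1$.
\begin{enumerate}
\item[(i)] For SPA,
\[
\frac1{48\kappa+12\sqrt r}\le\ve^*(r,\kappa)\le\min\Big\{\frac1{6\kappa},\frac1{\sqrt r}\Big\},
\qquad\text{and}\qquad
\ve^*(r,\kappa)=\frac{1+o(1)}{4\kappa+\sqrt{16\kappa^2+r}}\quad\text{as }r+\kappa\to\infty .
\]
\item[(ii)] For SPA$^2$, $\ve^*(r,\kappa)=\Theta(1/(\kappa+\sqrt r))$ if $\kappa\le\exp(\sqrt r)$, and $\ve^*(r,\kappa)=\exp(-\Theta(r))$ if $\kappa\ge\exp(r/16)$.
\item[(iii)] For MVE-SPA (with $m=r$), $\ve^*(r,\kappa)=\Theta(1/\sqrt r)$, and $\ve^*(r,\kappa)=(1-o(1))/\sqrt r$ as $r\to\infty$, uniformly in~$\kappa$.
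\end{enumerate}
\end{theorem}

Without normalization, (i) says that the asymptotically exact condition for SPA to succeed in the worst case is
\[
8K(W)\,\ve+r\ve^2<\sigma_r(W)^2 .
\]

\paragraph{Outline and contribution}
Section~\ref{sec:known} reviews the existing bounds on the noise. The new results are organized as follows.
\begin{itemize}
\item Section~\ref{sec:explicit}. We replace $\sqrt r\,\K^2(W)$ by $\sqrt r+\K(W)$ in the hypothesis of Theorem~\ref{th:GV}, with explicit constants (Theorem~\ref{th:explicit}). This extends the bound on the noise of~\cite{BG} from $r=2$ to every $r$.
\item Section~\ref{sec:sharp}. We refine the argument to reach the optimal leading constant (Theorem~\ref{th:sharp}).
\item Section~\ref{sec:tight}. We construct matching instances (Theorem~\ref{th:tight}), which completes the proof of (i).
\item Section~\ref{sec:precond}. We prove (ii) (Theorems~\ref{th:spa2} and~\ref{th:kahan}) and (iii) (Theorem~\ref{th:mve}).
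\end{itemize}

\paragraph{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm. For a matrix $B$, $K(B)$ and $\|B\|_1$ are the largest Euclidean norm and the largest $\ell_1$ norm of a column, $\sigma_k(B)$ is its $k$th singular value, and $B^\dagger$ is its pseudoinverse. The vector of all ones is $e$, the unit vectors are $e_k$, and $\preceq$ is the semidefinite order. The symbols $\mathcal O,\Omega,\Theta$ hide absolute constants; a hypothesis $\ve\le\mathcal O(f)$ means $\ve\le cf$ for a small enough absolute constant $c>0$. By separability, $X$ has a submatrix $Y=[y_1,\dots,y_r]=W+N_0$, whose columns we call \emph{pure}.

\section{Bounds on the noise: what is known?}\label{sec:known}

\subsection{SPA and its translated version}

For general $r$, the reference result is Theorem~\ref{th:GV}. A noise level of order $\sigma_r(W)/\K(W)$ is known to suffice for the first step of SPA and for $r=2$ \cite[Theorems 3 and 4]{BG}. When $H^\top e=e$, the first projection can be replaced by the translation $X\leftarrow X-x_1e^\top$~\cite{Arora}. For this variant, called T-SPA, the same noise level suffices for the first two steps and for $r=3$ \cite[Theorems 5 and 6]{BG}.

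Jin et al.~\cite[Theorem 1]{Jin} state a condition that is quadratic in the conditioning, has no factor $\sqrt r$, and involves $\sigma_{r-1}(W)$ instead of $\sigma_r(W)$. It was observed in~\cite{BG} that this last substitution is not valid. Theorem~\ref{th:tight}(a) shows that a dependence on $r$ is needed as well, even for $W=I_r$.

\subsection{Preconditioned variants}

\begin{itemize}
\item SPA$^2$~\cite{GM} runs SPA to obtain $X_r=[x_1,\dots,x_r]$, and returns the indices that SPA extracts from $X_r^\dagger X$. Its error is $\mathcal O(\ve\K(W))$ when $\ve\le\mathcal O(\sigma_r(W)/(\sqrt r\,\K^2(W)))$; see \cite[Theorem 8]{BG}.
\item MVE-SPA~\cite{GV15} assumes $m=r$. It computes the minimum-volume ellipsoid $\{x\mid x^\top Ax\le1\}$ containing the columns of $X$, and returns the indices that SPA extracts from $A^{1/2}X$. Its error is $\mathcal O(\ve\K(W))$ when $\ve\le\mathcal O(\sigma_r(W)/r^{3/2})$. Mizutani~\cite{Miz} treats $m\ge r$ under the condition $\|N\|\le\sigma_r(W)/(1225\sqrt r)$. This involves the spectral norm of the whole matrix $N$, which can be as large as $\sqrt n\,\ve$.
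\end{itemize}
Both error bounds are tight \cite[Theorems 9 and 11]{BG}.

\section{Improved bound on the noise for every $r$}\label{sec:explicit}

\begin{theorem}\label{th:explicit}
If
\[
\ve\le\frac{\sigma_r(W)}{48\K(W)+12\sqrt r},
\]
then SPA has impurity at most $8\K(W)\ve/\sigma_r(W)\le1/6$ and error at most $(1+16\K^2(W))\ve$. Moreover, $\|W^\dagger X_r-I_r\|\le1/2$ for a suitable ordering of the vertices.
\end{theorem}

The proof of Theorem~\ref{th:GV} needs the extracted columns to be within distance $\mathcal O(\sigma_r(W)/\sqrt r)$ of the vertices. This is false at our noise level, so we control their weights instead. The main observation is that a step can put substantial weight on a wrong vertex only if that vertex is well aligned with the direction being removed. These directions are orthonormal, so Bessel's inequality limits how often this happens to the same vertex.

By scaling, we assume from now on that $\sigma_r(W)=1$, and we let $\kappa=K(W)$ in this section and the next. Our hypotheses imply $\sqrt r\,K(W^\dagger N)<1$. Hence $W^\dagger Y$ is invertible, $X$ has rank at least $r$, and the residuals selected by SPA are nonzero. Let
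\[
X_k=[x_1,\dots,x_k],\qquad u_k=\frac{P_{k-1}x_k}{\|P_{k-1}x_k\|},\qquad d_{kj}=\|P_kw_j\|,\qquad M_k=\max_jd_{k-1,j}.
\]
The $u_k$ are orthonormal and $\kappa=M_1\ge M_2\ge\cdots$. We add a dummy vertex $w_0=0$ with weight $h_k(0)=1-e^\top h_k$. The vertices will be relabeled so that $w_k$ is the one found at step $k$, and we then set $\delta_k=1-h_k(k)$.

Two inequalities are used repeatedly. Since $\|W^\dagger\|=1$, every $z\in\R^r$ satisfies
\begin{equation}\label{eq:dist}
\|P_kWz\|=\min_t\|Wz-X_kt\|\ge\min_t\|z-W^\dagger X_kt\| .
\end{equation}
For $i\le k<r$, the identity $P_kx_i=0$ gives
\begin{equation}\label{eq:old}
(1-\delta_i)\,d_{ki}\le\ve+\sum_{j\ne i}h_i(j)\,d_{kj}\le\ve+\delta_iM_{k+1}.
\end{equation}
We also need three lemmas, which are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:select}
Let $v_j=P_{k-1}w_j$. Then
\begin{align}
\sum_{j=0}^rh_k(j)\,(M_k-u_k^\top w_j)&\le2\ve,\label{eq:lin}\\
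\sum_{j,l=0}^rh_k(j)h_k(l)\,(M_k^2-v_j^\top v_l)&\le4\ve M_k.\label{eq:quad}
\end{align}
All terms of both sums are nonnegative, and $M_k^2-v_j^\top v_l\ge\frac12\|v_j-v_l\|^2$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $0\le\theta<1$ and $s>0$. Suppose that $d_{k-1,j}\le\theta M_k$ for all $j<k$, and that $\|P_{k-1}Wz\|\ge s\|z\|$ for all $z$ supported on $\{k,\dots,r\}$. Then
\[
1-\max_{j\ge k}h_k(j)\le\frac{4\ve M_k}{(1-\theta)s^2}.
\]
\end{lemma}

We say that the vertex $j$ is \emph{aligned} with step $i$ if $u_i^\top w_j>M_i/2$.

\begin{lemma}\label{lem:bessel}
\emph{(a)} The total weight of $h_i$ on the vertices not aligned with step $i$ is at most $4\ve/M_i$.

\emph{(b)} Let $0\le\ell<k\le r$, and let $S\in\R^{r\times k}$ have its first $\ell$ columns equal to zero. Suppose that, for $i>\ell$, its $i$th column is supported on the vertices aligned with step $i$ and has $\ell_1$ norm at most $\alpha M_i$. Then $\|S\|\le2\alpha M_{\ell+1}$.
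\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
We show by induction on $k$ that the vertices can be labeled so that
\begin{equation}\label{eq:ind}
\delta_i\le8\ve M_i\quad\text{and}\quad M_i\ge\sqrt3/2\qquad\text{for all }1\le i\le k.
\end{equation}
There is nothing to prove for $k=0$. Assume~\eqref{eq:ind}, and write
\[
W^\dagger X_k-[e_1,\dots,e_k]=-[\delta_1e_1,\dots,\delta_ke_k]+S+E+W^\dagger[n_1,\dots,n_k].
\]
Here the entry $h_i(j)$, for $j\ne i$, is placed in $S$ if $j$ is aligned with step $i$, and in $E$ otherwise. The first term has norm at most $8\kappa\ve$. Lemma~\ref{lem:bessel} gives $\|S\|\le16\kappa\ve$ and $\|E\|_F\le8\sqrt{r/3}\,\ve$. The last term has norm at most $\sqrt r\,\ve$. Therefore
\begin{equation}\label{eq:half}
\|W^\dagger X_k-[e_1,\dots,e_k]\|\le24\kappa\ve+6\sqrt r\,\ve\le\tfrac12 .
\end{equation}
Let $k<r$, and let $z$ be supported on $\{k+1,\dots,r\}$. By \eqref{eq:dist}, \eqref{eq:half} and the Cauchy--Schwarz inequality,
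\[
\|P_kWz\|\ge\min_t\Big(\sqrt{\|z\|^2+\|t\|^2}-\tfrac12\|t\|\Big)\ge\tfrac{\sqrt3}2\|z\| .
\]
In particular $M_{k+1}\ge\sqrt3/2$, so that $\ve\le1/60\le M_{k+1}/12$. Since $\delta_i\le1/6$, \eqref{eq:old} yields $d_{ki}\le M_{k+1}/3$ for $i\le k$. Lemma~\ref{lem:step}, with $\theta=1/3$ and $s^2=3/4$, provides $j\ge k+1$ with $1-h_{k+1}(j)\le8\ve M_{k+1}$. We give this vertex the label $k+1$, which closes the induction. The theorem follows from \eqref{eq:err}, and from \eqref{eq:ind} and \eqref{eq:half} with $k=r$.
\end{proof}

Let us draw some consequences.
\begin{itemize}
\item Theorem~\ref{th:explicit} has a weaker hypothesis and a stronger conclusion than Theorem~\ref{th:GV} for all $r$ and $W$, constants included.

\item The error is at most $(1+192\kappa^2)\ve$ under the sole assumption $\ve\le1/(24\sqrt r)$. Indeed, Theorem~\ref{th:explicit} applies if $\ve\le1/(96\kappa)$, and otherwise the trivial bound $2\kappa+\ve$ is enough.

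\item No vertex $j<r$ is aligned with the last step, so $\delta_r\le4\ve/M_r\le5\ve$ and $\|x_r-w_r\|\le(1+10\kappa)\ve$. The first step also has error $\mathcal O(\kappa\ve)$ \cite[Theorem 3]{BG}. Hence only the intermediate steps can have an error of order $\kappa^2\ve$, which explains why $r=2$ is special.

\item T-SPA also has error $\mathcal O(\kappa^2\ve)$ when $H^\top e=e$ and $\ve\le\mathcal O(1/(\kappa+\sqrt r))$. To see this, note first that the proof above allows a dummy vertex $w_0=Wg$ with $\|g\|_1\le1/3$. Such a vertex satisfies $d_{k-1,0}\le M_k/3$, it is never aligned, and the extra term $h_i(0)g$ of $W^\dagger x_i$ can be placed in $E$. After the first step, T-SPA runs SPA on data with noise $2\ve$ and vertices $w_j-Wh_1$. Let $\hat W$ collect those with $j\ge2$. Then $w_1-Wh_1=\hat Wg$ with $\|g\|_1=\delta_1/(1-\delta_1)\le1/5$. Since $h_1(1)\ge1/2$, \cite[Lemma 3]{BG} gives $\sigma_{r-1}(\hat W)\ge1-1/\sqrt2$ and $K(\hat W)\le2\kappa$, and the claim follows.
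\end{itemize}

\section{The optimal leading constant for SPA}\label{sec:sharp}

For use in Section~\ref{sec:mve}, we keep track separately of the noise measured in the coordinates of the simplex.

\begin{theorem}\label{th:sharp}
For every $\gamma\in(0,1)$, there are $c_\gamma,C_\gamma>0$ with the following property. Let $\sigma_r(W)=1$, $\kappa=K(W)$, $0<\ve\le c_\gamma$ and $\eta=K(W^\dagger N)\le\ve$. If
\[
8\kappa\ve+r\eta^2\le1-\gamma\qquad\text{and}\qquad r\ve^2\le1/\gamma,
\]
then SPA identifies the vertices, with impurity at most $C_\gamma\kappa\ve$. Both conditions hold if $8\kappa\ve+r\ve^2\le1-\gamma$.
\end{theorem}

The proof separates two kinds of steps. While $M_k$ is large, the extracted columns can be far from pure, but their weights have essentially disjoint supports. Afterwards, the extracted columns are nearly pure, and we adapt the induction of Section~\ref{sec:explicit}.

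\begin{proof}
The letter $C$ denotes constants depending only on $\gamma$. We write $o(1)$ for quantities that tend to zero with $\ve$, uniformly in the instance and in the step, and we take $\ve$ as small as needed. Let
\[
a=8\kappa\ve,\qquad b=r\eta^2,\qquad L=\ve^{-2/3},\qquad\mu=2\ve^{4/3}.
\]
The steps with $M_k\ge L$ are the first $\ell$ ones, for some $0\le\ell\le r$.

\medskip\noindent\emph{Part 1: the steps $k\le\ell$.}
The sets $\mathcal C_k=\{j\mid d_{kj}<L/2\le d_{k-1,j}\}$ are disjoint, because $d_{kj}$ is nonincreasing in $k$. Let $j\notin\mathcal C_k$. If $d_{k-1,j}<L/2$, then $M_k-u_k^\top w_j\ge L/2\ge\ve^{-1/3}$. Otherwise $d_{kj}\ge L/2$, and
\[
M_k-u_k^\top w_j\ge\frac{M_k^2-(u_k^\top w_j)^2}{2M_k}\ge\frac{d_{kj}^2}{2\kappa}\ge\frac{L^2}{8\kappa}\ge\ve^{-1/3}.
\]
By~\eqref{eq:lin}, the weight of $h_k$ outside $\mathcal C_k$, including $h_k(0)$, is at most $\mu$.

Let $f_k\in\R^r$ agree with $h_k$ on $\mathcal C_k$ and vanish elsewhere, so that $\|f_k\|^2\ge(1-\mu)^2/|\mathcal C_k|$. Write $W^\dagger x_k/\|f_k\|=q_k+\phi_k$, where the vectors $q_k=f_k/\|f_k\|$ are orthonormal. Since $\sqrt r\,\mu=o(1)$, the matrix $\Phi=[\phi_1,\dots,\phi_\ell]$ satisfies
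\[
\|\Phi\|_F^2\le\frac{r(\eta+\mu)^2}{(1-\mu)^2}\le b':=b+\frac\gamma2\le1-a-\frac\gamma2 .
\]
Let $B_k=[q_i+\phi_i]_{i<k}$. Let $s_k\le1$ be the smallest squared distance from a unit vector supported on $\mathcal C_k$ to the range of $B_k$, and let $z_k$ attain it. As $z_k$ is orthogonal to $q_1,\dots,q_{k-1}$,
\[
\sqrt{s_k}\ge\min_{t\ge0}\big(\sqrt{1+t^2}-\sqrt{b'}\,t\big)=\sqrt{1-b'},\qquad\text{so that}\qquad s_k\ge a+\gamma/2 .
\]
Moreover, most $s_k$ are close to one. The singular values of $B_k$ are at least $1-\sqrt{b'}$, and $\|B_k^\top z_k\|\le\|\Phi^\top z_k\|$. Thus the projection of $z_k$ onto the range of $B_k$ has norm at most $\|\Phi^\top z_k\|/(1-\sqrt{b'})$. The $z_k$ are orthonormal, and hence
\begin{equation}\label{eq:sumsk}
\sum_{k\le\ell}(1-s_k)\le\frac{\|\Phi\|_F^2}{(1-\sqrt{b'})^2}\le C .
\end{equation}

By~\eqref{eq:dist}, $\frac12\|P_{k-1}(w_j-w_l)\|^2\ge s_k$ for distinct $j,l\in\mathcal C_k$. Keeping only these pairs in~\eqref{eq:quad} gives $s_k(\|f_k\|_1^2-\|f_k\|^2)\le4\ve M_k\le a/2$. Since $\|f_k\|_1^2\ge1-2\mu$, we get $1-\|f_k\|^2\le C\ve M_k$ and
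\begin{equation}\label{eq:fk}
2\|f_k\|^2-1\ge1-\frac a{s_k}-4\mu\ge s_k-a-4\mu\ge\frac\gamma4 .
\end{equation}
The largest entry of $f_k$ is at least $\|f_k\|^2$. We give its index the label $k$, which is possible because the sets $\mathcal C_k$ are disjoint. Then
\begin{equation}\label{eq:high}
\delta_k\le\min\Big\{\frac12-\frac\gamma8,\;C\ve M_k\Big\}\quad\text{and}\quad\mathcal C_k\setminus\{k\}\subseteq\{\ell+1,\dots,r\}\qquad(k\le\ell).
\end{equation}
Let $\lambda_k=1/(1-2\delta_k)$ for $k\le\ell$, and $\lambda_k=1$ for $k>\ell$. From $\|f_k\|^2\le(1-\delta_k)^2+\delta_k^2$ we obtain $(1-2\delta_k)^2\ge2\|f_k\|^2-1$. By~\eqref{eq:fk},
\[
\lambda_k^2\le\frac1{s_k-a-4\mu}\le\frac1{1-a}+C(1-s_k+4\mu)\qquad(k\le\ell).
\]
Together with~\eqref{eq:sumsk}, this gives
\begin{equation}\label{eq:lambda}
\eta^2\sum_{k=1}^r\lambda_k^2\le\frac b{1-a}+o(1)\le1-\gamma+o(1).
\end{equation}

\medskip\noindent\emph{Part 2: the steps $k>\ell$.}
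We prove by induction that the remaining vertices can be labeled so that $\delta_i\le\beta\ve M_i$ for $i>\ell$. The constant $\beta$ will be fixed at the end in terms of $\gamma$. The constants $C$ do not depend on $\beta$, whereas the terms $o(1)$ may. Note that the claim implies $\delta_i\le\beta\ve^{1/3}=o(1)$, so with~\eqref{eq:high} it proves the theorem.

Let $\ell\le k<r$, and assume the claim for $\ell<i\le k$. Write
\[
G:=[h_1,\dots,h_k,e_{k+1},\dots,e_r]=(I+S+E)D,
\]
where $D$ is the diagonal part of $G$, whose diagonal entries lie in $[1/2,1]$. The off-diagonal entry $(j,i)$ of $GD^{-1}$ is placed in $S$ if $i\le\ell$ and $j\in\mathcal C_i$, or if $\ell<i\le k$ and $j$ is aligned with step $i$. It is placed in $E$ otherwise. We have $\|S+E\|_1\le2\max_{i\le k}\delta_i\le1-\gamma/4$. The first $\ell$ columns of $S$ have disjoint supports, so they form a matrix of spectral norm at most $1-\gamma/4$. By Lemma~\ref{lem:bessel}(b), the other columns form a matrix of norm at most $4\beta\ve L=o(1)$. Using also Lemma~\ref{lem:bessel}(a) and $2\mu\le8\ve$, we obtain
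\begin{equation}\label{eq:SE}
\|S\|\le1-\frac\gamma5,\qquad\|Ee_i\|_1\le\frac{8\ve}{\min\{1,M_i\}}\quad(i\le k).
\end{equation}

\emph{(a) Few of the $M_i$ are small.} Let $0\le p<k$ be such that $M_{p+1}\le1$, and let $d=(d_{p1},\dots,d_{pr})^\top$. By \eqref{eq:old} and \eqref{eq:SE}, $d(i)\le(S^\top d)(i)+10\ve$ for $i\le p$. The other entries of $d$ are at most $M_{p+1}$. Hence
\[
\frac\gamma5\|d\|\le10\sqrt r\,\ve+\sqrt{r-p}\,M_{p+1}.
\]
On the other hand, $W^\top P_pW$ differs from $W^\top W\succeq I$ by a matrix of rank at most $p$. It thus has $r-p$ eigenvalues that are at least one, and $\|d\|^2=\tr(W^\top P_pW)\ge r-p$. As $r\ve^2\le1/\gamma$, we conclude that $M_{p+1}\ge\gamma/10$ whenever $r-p\ge10^4/\gamma^3$. By~\eqref{eq:SE}, all but $C$ columns of $E$ have $\ell_1$ norm at most $C\ve$, and the others have $\ell_1$ norm at most one. Therefore $\sum_i\|Ee_i\|_1^2\le C$.

\emph{(b) The inverse of $G$ is bounded.} Let $T=(I+S+E)^{-1}$. The Neumann series gives $\|T\|_1\le4/\gamma$, so $\|TE\|_F\le C$ by (a). The identity $T=(I-TE)(I+S)^{-1}$ and~\eqref{eq:SE} then give $\|T\|\le C$. Hence $\|G^{-1}\|_1\le C$ and $\|G^{-1}\|\le C$.

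\emph{(c) Adding the noise.} Let $\nu_i=\|G^{-1}e_i\|_1\le C$. For $i>k$, $\nu_i=1$. For $i\le k$, the identity $G^{-1}h_i=e_i$ implies
\[
(1-\delta_i)\nu_i\le1+\sum_{j\ne0,i}h_i(j)\nu_j .
\]
This shows first that $\nu_i\le1+o(1)$ for $i>\ell$. For $i\le\ell$, it then shows, by~\eqref{eq:high} and because $h_i$ has weight at most $\mu$ outside $\mathcal C_i$, that
\[
\nu_i\le\frac{1+\delta_i}{1-\delta_i}+o(1)\le\lambda_i+o(1).
\]
Let $Z=[W^\dagger X_k,e_{k+1},\dots,e_r]=G+F$, where $K(F)\le\eta$. By~\eqref{eq:lambda}, $\|FG^{-1}\|_F^2\le\eta^2\sum_i\nu_i^2\le1-\gamma/2$. Since $Z=(I+FG^{-1})G$, (b) yields $\sigma_r(Z)\ge s$ for some $s>0$ that depends on $\gamma$ but not on $\beta$.

\emph{(d) The next step.} By \eqref{eq:dist} and (c), $\|P_kWz\|\ge s\|z\|$ for all $z$ supported on $\{k+1,\dots,r\}$. In particular $M_{k+1}\ge s$, and \eqref{eq:old} gives
\[
d_{ki}\le\Big(1-\frac\gamma4+\frac{2\ve}s\Big)M_{k+1}\le\Big(1-\frac\gamma5\Big)M_{k+1}\qquad(i\le k).
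\]
By Lemma~\ref{lem:step}, after relabeling, $\delta_{k+1}\le20\ve M_{k+1}/(\gamma s^2)$. The choice $\beta=20/(\gamma s^2)$ closes the induction.
\end{proof}

\section{Tightness of the bound on the noise}\label{sec:tight}

We say that an algorithm \emph{fails} on an instance if its impurity is at least $1/2$ however ties are broken.

\begin{theorem}\label{th:tight}
Let $r\ge2$, $\kappa\ge1$ and $0<\ve\le1$. In each of the following cases, SPA fails on some instance with $\sigma_r(W)=1$ and $K(W)\le\kappa$:
\begin{enumerate}
\item[(a)] $r\ve^2\ge1$. In this case, SPA$^2$ and MVE-SPA fail as well.
\item[(b)] $8\kappa\ve-8\ve^2>1$. This holds in particular for $\ve=1/(6\kappa)$.
\item[(c)] $8\kappa\ve+r\ve^2\ge1+\gamma$ for some $\gamma\in(0,1)$, and $\ve$ is small enough in terms of $\gamma$.
\end{enumerate}
\end{theorem}

Case (b) is the familiar device of pushing a middle point outwards, as in the experiments of~\cite{GV14,BG}. In case (c), the noise on the first $r-2$ vertices shortens the projection of the last edge, so that less noise is needed to push out its middle point.

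\begin{proof}
(a) Take $W=I_r$, $H=[I_r,\,e/r]$ and $X=[I_r-ee^\top/r,\;e/r]$, so that $K(N)=1/\sqrt r$. The matrix $X$ has rank $r$, but its first $r$ columns are linearly dependent. The three algorithms return $r$ independent columns, so they must extract $e/r$. This column has all its weights equal to $1/r\le1/2$, and it lies at distance $\sqrt{1-1/r}$ from every vertex.

(b) Take $w_{1},w_2=\sqrt{\kappa^2-1/2}\,e_1\pm e_2/\sqrt2$ and $w_j=e_j$ for $j\ge3$. The data points are the vertices, each shortened by $\ve$, and the point $(w_1+w_2)/2$, lengthened by $\ve$. The assumption gives $\sqrt{\kappa^2-1/2}+\ve>\kappa-\ve$, so SPA extracts the middle point first.

(c) Let $a=8\kappa\ve$ and $b=r\ve^2$. By (a) and (b), we may assume $b<1$ and $a<1+\gamma/2$. Then $a>\gamma$ and $b>\gamma/2$. Hence $r\to\infty$ as $\ve\to0$, and $\kappa/\sqrt r$ stays between two positive constants depending on $\gamma$.

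\emph{The vertices.} Split $\{1,\dots,r-2\}$ into two sets $\mathcal B$ and $\mathcal T$ with $|\mathcal T|=\lceil r^{2/3}\rceil$. Let $q\in\R^r_+$ be the unit vector supported on $\mathcal B\cup\mathcal T$ that is constant on each of the two sets and satisfies $\sum_{j\in\mathcal T}q(j)^2=r^{-2/3}$. Let $\mathcal V$ be the space of vectors supported on $\mathcal B$ with zero sum, and let
\[
f=\frac{e_{r-1}+e_r}{\sqrt2},\qquad z=\frac{e_{r-1}-e_r}{\sqrt2},\qquad\kappa_1=\Big(1-\frac\gamma{10}\Big)\kappa,\qquad\kappa_2=\Big(1-\frac\gamma5\Big)\kappa .
\]
Let $W$ be the symmetric matrix with eigenvalue $1$ on $q$ and $z$, eigenvalue $\sqrt2\,\kappa_2$ on $f$, eigenvalue $\kappa$ on $\mathcal V$, and eigenvalue $\kappa_1$ on the orthogonal complement of all these. Then $\|w_j\|\le\kappa$ on $\mathcal B$, $\|w_j\|\le\kappa_1$ on $\mathcal T$, and $w_{r-1},w_r=\kappa_2f\pm z/\sqrt2$. For small $\ve$, we thus have $\sigma_r(W)=1$ and $K(W)\le\kappa$.

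\emph{The data.} Let $\alpha=\sqrt{b-\gamma/4}$ and $v=\alpha q+\sqrt{1-\alpha^2}\,z$, so that $\|v\|=1$ and $Wv=v$. The data points are
\[
y_j=(I-vv^\top)w_j=w_j-\alpha q(j)v\quad(j\le r-2),\qquad y_{r-1},y_r=(\kappa_2-\ve)f\pm\frac z{\sqrt2},\qquad x=(\kappa_2+\ve)f .
\]
The last one is a perturbation of $(w_{r-1}+w_r)/2$. The noise is admissible since $\alpha^2q(j)^2\le(1+o(1))\alpha^2/r\le\ve^2$.

\emph{The first $r-2$ steps.} The Gram matrix $\Gamma$ of $y_1,\dots,y_{r-2}$ is the leading block of $W^2-\alpha^2qq^\top$. Its eigenvalues are $\kappa^2$ on $\mathcal V$, $1-\alpha^2\ge\gamma/4$ on $q$, and $\kappa_1^2$ elsewhere. The block $\Gamma_{\mathcal B}$ indexed by $\mathcal B$ has eigenvalue $\kappa^2$ on $\mathcal V$. On the normalized indicator vector $\bar e$ of $\mathcal B$, its eigenvalue is $\bar e^\top\Gamma\bar e\ge\kappa_1^2(1-(q^\top\bar e)^2)=\kappa_1^2r^{-2/3}$. Therefore
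\[
\Gamma_{\mathcal B}^{-1}(j,j)\le\frac1{\kappa^2}+\frac{r^{2/3}}{|\mathcal B|\kappa_1^2}=\frac{1+o(1)}{\kappa^2}\quad(j\in\mathcal B),
\qquad
\Gamma^{-1}(j,j)\le\frac1{\kappa_1^2}+\frac{4r^{-4/3}}\gamma=\frac{1+o(1)}{\kappa_1^2}\quad(j\in\mathcal T).
\]
A diagonal entry of an inverse Gram matrix is the inverse squared distance from the corresponding vector to the span of the others. So, while only columns of $\mathcal B$ have been extracted, each remaining column of $\mathcal B$ has a residual of norm at least $(1-o(1))\kappa$. This exceeds the norm of every column outside $\mathcal B$, and SPA begins by extracting all of $\mathcal B$. Likewise, the remaining columns of $\mathcal T$ then have residuals of norm at least $(1-o(1))\kappa_1>\kappa_2+1$, and SPA extracts all of $\mathcal T$ before any of the last three columns.

\emph{Step $r-1$.} The vectors $y_1,\dots,y_{r-2}$ are independent and orthogonal to $f$ and $v$, so $P_{r-2}=ff^\top+vv^\top$. For $j\in\{r-1,r\}$,
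\[
2\big(\|P_{r-2}x\|^2-\|P_{r-2}y_j\|^2\big)=8\kappa_2\ve-(1-\alpha^2)=a+b-1-\frac{\gamma a}5-\frac\gamma4\ge\gamma-\frac{3\gamma}{10}-\frac\gamma4>0 .
\]
Hence SPA extracts the middle point $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
The explicit bounds are Theorem~\ref{th:explicit} and Theorem~\ref{th:tight}(a,b). The number $\ve_0=1/(4\kappa+\sqrt{16\kappa^2+r})$ solves $8\kappa\ve_0+r\ve_0^2=1$, and it tends to zero as $r+\kappa\to\infty$. Fix $\gamma\in(0,1)$. For $r+\kappa$ large, Theorem~\ref{th:sharp} applies to $\ve=(1-\gamma)\ve_0$, and Theorem~\ref{th:tight}(c) applies to $\ve=(1+\gamma)\ve_0$.
\end{proof}

\section{Noise thresholds of preconditioned SPA variants}\label{sec:precond}

\subsection{Threshold of SPA$^2$}

\begin{theorem}\label{th:spa2}
If $\ve\le\mathcal O\big(\sigma_r(W)/(\K(W)+\sqrt r)\big)$, then SPA$^2$ identifies the vertices, with error $\mathcal O(\ve\K(W))$. It also identifies the vertices if $\ve\le\mathcal O(\sigma_r(W)r^{-2}4^{-r})$, whatever the value of $\K(W)$.
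\end{theorem}

The second statement relies on the following lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:crude}
If $\sigma_r(W)=1$ and $\ve\le2^{-r-3}/\sqrt r$, then $Z=W^\dagger X_r$ satisfies $\|Z\|\le2\sqrt r$ and $\|Z^{-1}\|\le2^{r+1}\sqrt r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:spa2}]
Let $\sigma_r(W)=1$ and $Z=W^\dagger X_r$. Suppose that $\|Z^{-1}\|\le p$ and $\|Z\|\le q$ for some $p,q\ge1$, and that
\begin{equation}\label{eq:pq}
\ve\le\frac1{24pq\,(12pq+\sqrt r)} .
\end{equation}
We have $X_r=WZ+F$ with $F=(I-WW^\dagger)[n_1,\dots,n_r]$. Also $\|X_r^\dagger\|\le p$, so $\|X_r^\dagger F\|\le p\sqrt r\,\ve\le1/2$. The second run of SPA is applied to an instance with noise at most $p\ve$ and vertex matrix
\[
W'=X_r^\dagger W=(I-X_r^\dagger F)Z^{-1},\qquad\sigma_r(W')\ge\frac1{2q},\qquad\K(W')\le3pq .
\]
By~\eqref{eq:pq}, Theorem~\ref{th:explicit} applies to this instance, and the impurity is at most $48p^2q^2\ve\le1/6$. Under the first hypothesis, Theorem~\ref{th:explicit} allows $p=2$ and $q=3/2$, and the error bound follows from~\eqref{eq:err}. Under the second one, Lemma~\ref{lem:crude} allows $pq=r2^{r+2}$.
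\end{proof}

For fixed $r$, the second run therefore removes the dependence of the threshold on the conditioning. The next result shows that this gain only appears for very large $\kappa$. The construction is built on Kahan's matrix~\cite{Kahan}.

\begin{theorem}\label{th:kahan}
If $1\le\kappa\le\exp(r/4)$, then the threshold of SPA$^2$ satisfies $\ve^*(r,\kappa)\le5\kappa^{-1}\exp(8\ln^2\!\kappa/r)$.
\end{theorem}

\begin{proof}
Let $\alpha=2\ln\kappa/r\le1/2$ and $\ve=5\exp(2\alpha^2r)/\kappa$. By Theorem~\ref{th:tight}(a), we may assume $\ve<1$, so that $\kappa>5\exp(2\alpha^2r)$ and $\alpha>0$. Let $k=r-1$ and $\theta=\exp(\alpha^2)$. Let $T\in\R^{k\times k}$ be upper triangular, with ones on the diagonal and $-\alpha$ above it, and let $R=2\diag(\theta^{k-1},\dots,\theta,1)\,T$. Since $\alpha^2<1-\theta^{-2}$, we have, for $j>i$,
\[
\sum_{l\ge i}R(l,j)^2=R(i,i)^2\Big(\alpha^2\sum_{l=0}^{j-i-1}\theta^{-2l}+\theta^{-2(j-i)}\Big)<R(i,i)^2 .
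\]
So SPA extracts the columns of $R$ in their natural order, with residuals of norm $R(i,i)\ge2$, and $K(R)\le2\exp(\alpha^2r)\le2\kappa/5$.

By back substitution, $T^{-1}e_k$ is nonnegative with sum $(1+\alpha)^{k-1}$. Let $h$ be this vector normalized to have sum one. Then $Rh=\zeta e_k$, with
\[
\zeta=2(1+\alpha)^{2-r}\le\tfrac92\exp(-\alpha r/2)=\frac9{2\kappa}\le\ve .
\]
Consider the matrices with $r+1$ rows
\[
W=\begin{pmatrix}\frac\kappa2e^\top&0\\R-\zeta e_ke^\top&0\\0&1\end{pmatrix},\qquad
X=\begin{pmatrix}\frac\kappa2+\ve&\frac\kappa2e^\top&0\\0&R&0\\0&0&1\end{pmatrix}
=W\begin{pmatrix}h&I_k&0\\0&0&1\end{pmatrix}+N .
\]
We have $K(N)\le\ve$ and $K(W)^2\le\kappa^2/4+(3\kappa/5)^2\le\kappa^2$. To compute $\sigma_r(W)$, write $z\in\R^k$ as $z=z_0+(e^\top z)h$ with $e^\top z_0=0$. Then $(R-\zeta e_ke^\top)z=Rz_0$. Moreover $z_0^\top Tz_0=(1+\alpha/2)\|z_0\|^2$, so $\|Rz_0\|\ge2\|z_0\|$. The first $k$ columns of $W$ thus map $z$ to a vector of squared norm at least $4(e^\top z)^2+4\|z_0\|^2\ge\|z\|^2$. Hence $\sigma_r(W)=1$.

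Since $\kappa\ve>K(R)^2$, SPA starts with the first column of $X$. It then extracts the next $k$ columns, whose residuals are longer than the last column. That column is orthogonal to all the others, so $X_r^\dagger X=[I_r,\,0]$, and the second run returns the same indices. No extracted column has any weight on $w_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
The lower bounds are Theorem~\ref{th:spa2}, and $\ve^*\le1/\sqrt r$ by Theorem~\ref{th:tight}(a). Let $\kappa\le\exp(\sqrt r)$. If $r\ge16$, Theorem~\ref{th:kahan} gives $\ve^*\le\mathcal O(1/\kappa)$; if $r<16$, this holds because $\kappa$ is bounded. Finally, $\ve^*$ is nonincreasing in $\kappa$, and Theorem~\ref{th:kahan} gives $\ve^*\le5\exp(-r/32)$ for $\kappa=\exp(r/16)$.
\end{proof}

\subsection{Threshold of MVE-SPA}\label{sec:mve}

Together with Theorem~\ref{th:tight}(a), the next result proves Theorem~\ref{th:main}(iii).

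\begin{theorem}\label{th:mve}
For every $\gamma\in(0,1)$, there are $c_\gamma,C_\gamma>0$ such that, if $m=r$ and
\[
\ve\le\sigma_r(W)\min\Big\{c_\gamma,\sqrt{\frac{1-\gamma}r}\Big\},
\]
then MVE-SPA identifies the vertices, with error at most $C_\gamma\ve\K(W)$.
\end{theorem}

We use John's optimality conditions~\cite{John,Todd}. For finitely many points $x_j$ spanning $\R^r$, there is a unique ellipsoid $\{x\mid x^\top Ax\le1\}$ of minimum volume containing them, and
\begin{equation}\label{eq:john}
A^{-1}=\sum_j\omega_jx_jx_j^\top,\qquad\omega_j\ge0,\qquad\sum_j\omega_j=r,\qquad x_j^\top Ax_j=1\ \text{ whenever }\omega_j>0 .
\end{equation}
As in~\cite{GV15}, we change variables so that $W=I_r$ and show that $A$ is well conditioned. That paper compares the trace and the determinant of $A$. We instead apply~\eqref{eq:john} to the nearly pure columns, and check afterwards that their ellipsoid contains all the data.

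\begin{proof}
Replacing $X$ by $W^{-1}X$ replaces $A$ by $W^\top AW$, and changes $A^{1/2}X$ only by an orthogonal factor on the left. We may therefore assume $W=I_r$ and $r\ve^2\le1-\gamma$, with $\ve>0$ small. By~\eqref{eq:err}, it is enough to show that the impurity is at most $C\ve$. Here $c,C>0$ denote constants depending only on $\gamma$. In this proof, $x_j=h_j+n_j$ is the $j$th column of $X$.

Let $\mathcal I_i=\{j\mid h_j(i)\ge1-\sqrt\ve\}$. These sets are disjoint, and we let $\delta_j=1-h_j(i)$ for $j\in\mathcal I_i$. Their union $\mathcal I$ contains the indices of the pure columns $Y=I+N_0$. Since $\|N_0\|^2\le1-\gamma$, we have $\|Y^{-1}\|\le C$. Let $A$ and $\omega$ satisfy~\eqref{eq:john} for the points indexed by $\mathcal I$.

\medskip\noindent\emph{Step 1: the contact points are close to the vertices on average.}
For $\omega_j>0$, let $\xi_j=Y^{-1}x_j$ and $p_j=Y^\top Ax_j$. Then $\|\xi_j-h_j\|=\|Y^{-1}(n_j-N_0h_j)\|\le C\ve$ and $p_j^\top\xi_j=1$. Also $\|p_j\|_\infty\le1$, because $x_j$ and the $y_i$ lie in the ellipsoid. By~\eqref{eq:john}, $\sum_j\omega_j\|p_j\|^2=\tr(Y^\top AY)\le r$. Hence
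\[
\sum_j\omega_j\|p_j-\xi_j\|^2\le r-2r+r(1+C\ve)=Cr\ve .
\]
The indices with $\|p_j-\xi_j\|>1/4$ thus have total weight at most $Cr\ve$, and they satisfy $\delta_j^2\le\ve$. Any other $j\in\mathcal I_i$ with $\omega_j>0$ satisfies $\|p_j-e_i\|\le1/2$, so that
\[
1=p_j^\top\xi_j\le p_j^\top h_j+C\ve\le1-\delta_j/2+C\ve,
\]
and $\delta_j\le C\ve$. Since $r\ve^2\le1$ and $\|x_j-e_i\|\le2\delta_j+\ve$, we obtain
\begin{equation}\label{eq:energy}
\sum_j\omega_j\delta_j^2\le C,\qquad\sum_i\sum_{j\in\mathcal I_i}\omega_j\|x_j-e_i\|^2\le C .
\end{equation}

\noindent\emph{Step 2: $A\preceq CI$.}
Let $U_i=\sum_{j\in\mathcal I_i}\omega_j$. As $y_i$ lies in the ellipsoid, $y_iy_i^\top\preceq A^{-1}$, and so
\[
(1-\ve)^2\le A^{-1}(i,i)\le(1+\ve)^2U_i+\sum_{j\in\mathcal I\setminus\mathcal I_i}\omega_jx_j(i)^2 .
\]
By~\eqref{eq:energy}, the last term sums to at most $C$ over all $i$. Hence at most $C$ indices $i$ have $U_i<1/2$. For these, let $\bar x_i=y_i$. For the others, let $\bar x_i=U_i^{-1}\sum_{j\in\mathcal I_i}\omega_jx_j$; by convexity,
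\begin{equation}\label{eq:mean}
U_i\,\bar x_i\bar x_i^\top\preceq\sum_{j\in\mathcal I_i}\omega_jx_jx_j^\top .
\end{equation}
The matrix $\bar X=[\bar x_1,\dots,\bar x_r]$ therefore satisfies $\bar X\bar X^\top\preceq CA^{-1}$, and it remains to bound $\|\bar X^{-1}\|$.

Averaging the weights and the noise separately, write $\bar X=\bar H+\bar N$ with $K(\bar N)\le\ve$ and $\bar H=I+\Delta$. We have $\|\Delta\|_1\le2\sqrt\ve$, and $\sum_i\|\Delta e_i\|_1^2\le8\sum_j\omega_j\delta_j^2\le C$. It follows that $\|\bar H^{-1}\|_1\le1/(1-2\sqrt\ve)$, and
\[
\|\bar H^{-1}\|\le1+\|\bar H^{-1}\Delta\|_F\le C,\qquad\|\bar N\bar H^{-1}\|_F^2\le\frac{r\ve^2}{(1-2\sqrt\ve)^2}\le1-\frac\gamma2 .
\]
Since $\bar X=(I+\bar N\bar H^{-1})\bar H$, we get $\|\bar X^{-1}\|\le C$.

\medskip\noindent\emph{Step 3: $A\succeq cI$.}
If $U_i\ge1/2$, pick $j\in\mathcal I_i$ with $\omega_j>0$. Then $x_j^\top Ax_j=1$ and $\|\bar x_i-x_j\|\le C\sqrt\ve$, so Step~2 gives $\bar x_i^\top A\bar x_i\ge1/2$. On the other hand, \eqref{eq:mean} implies $U_i\,\bar x_i^\top A\bar x_i\le1$. Thus $U_i\le2$ for all $i$. By \eqref{eq:john} and \eqref{eq:energy}, every $v\in\R^r$ satisfies
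\[
v^\top A^{-1}v\le2\sum_iU_iv(i)^2+2\|v\|^2\sum_i\sum_{j\in\mathcal I_i}\omega_j\|x_j-e_i\|^2\le C\|v\|^2 .
\]

\noindent\emph{Step 4: the other columns lie in the ellipsoid.}
The matrix $B=Y^\top AY$ has diagonal entries at most one, and $B\succeq cI$ for some $c\in(0,1)$. Testing this against $e_i-e_l$ shows that its off-diagonal entries are at most $1-c$. For $j\notin\mathcal I$, we have $\|h_j\|^2\le\|h_j\|_\infty<1-\sqrt\ve$, and so
\[
h_j^\top Bh_j\le(1-c)(e^\top h_j)^2+c\|h_j\|^2\le1-c\sqrt\ve .
\]
Since $\|x_j-Yh_j\|\le2\ve$, we get $\|A^{1/2}x_j\|\le(1-c\sqrt\ve)^{1/2}+C\ve<1$. Hence $A$ defines the minimum-volume ellipsoid of all the columns of $X$.

\medskip
MVE-SPA therefore runs SPA on the instance $W'=A^{1/2}$, $N'=A^{1/2}N$. It satisfies $\K(W')\le C$, $K(N')/\sigma_r(W')\le C\ve$ and $K(W'^{-1}N')\le\ve$. After normalization, Theorem~\ref{th:sharp} applies with $\gamma$ replaced by $\min\{\gamma/2,C^{-2}\}$, and the impurity is at most a constant depending on $\gamma$ times $\ve$.
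\end{proof}

\section{Conclusion and further work}

We determined the noise threshold of SPA up to an absolute constant for all $r$ and $\kappa$, and up to a factor $1+o(1)$ when either is large. The rank and the conditioning enter through the sum $8K(W)\ve+r\ve^2$, to be compared with $\sigma_r(W)^2$. Asymptotically, preconditioning with the minimum-volume ellipsoid removes the first term and leaves the second one unchanged. Preconditioning with SPA improves the error, but not the order of the threshold as long as $\kappa\le\exp(\sqrt r)$.

We leave the following questions open.
\begin{itemize}
\item For SPA$^2$, we do not know the leading constant of the threshold, nor its exact order when $\kappa>\exp(\sqrt r)$.
\item Theorem~\ref{th:mve} assumes $m=r$, as does~\cite{GV15}. It does not cover the truncated SVD used to reduce the dimension when $m>r$.
\end{itemize}

\appendix

\section{Proofs of the lemmas}\label{app}

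\subsection{Proof of Lemma~\ref{lem:select}}

Some pure column has a residual of norm at least $M_k-\ve$, so $u_k^\top x_k=\|P_{k-1}x_k\|\ge M_k-\ve$. Hence $u_k^\top Wh_k\ge M_k-2\ve$, which is~\eqref{eq:lin}. The vector $\bar v=P_{k-1}Wh_k$ satisfies $M_k\ge\|\bar v\|\ge u_k^\top\bar v\ge M_k-2\ve$. The left-hand side of~\eqref{eq:quad} equals $M_k^2-\|\bar v\|^2\le2M_k(M_k-\|\bar v\|)\le4\ve M_k$. The remaining claims follow from $u_k^\top w_j=u_k^\top v_j$ and $\|v_j\|\le M_k$. \qed

\subsection{Proof of Lemma~\ref{lem:step}}

Note that $M_k\ge s$. If $j,l\ge k$ are distinct, then $M_k^2-v_j^\top v_l\ge\frac12\|v_j-v_l\|^2\ge s^2$. If $\min\{j,l\}<k$, then $M_k^2-v_j^\top v_l\ge(1-\theta)M_k^2\ge(1-\theta)s^2$. So~\eqref{eq:quad} gives
\[
(1-\theta)s^2\Big(1-\sum_{j\ge k}h_k(j)^2\Big)\le4\ve M_k ,
\]
and we conclude with $\sum_{j\ge k}h_k(j)^2\le\max_{j\ge k}h_k(j)$. \qed

\subsection{Proof of Lemma~\ref{lem:bessel}}

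Part (a) is immediate from~\eqref{eq:lin}. For (b), recall that $M_i<2u_i^\top w_j$ if $j$ is aligned with step $i$. Thus $(S^\top z)(i)^2\le4\alpha^2\sum_j(u_i^\top w_j)^2z(j)^2$ for all $z\in\R^r$ and $i>\ell$. The vectors $u_i$ with $i>\ell$ are orthonormal and lie in the range of $P_\ell$. By Bessel's inequality, $\sum_{i>\ell}(u_i^\top w_j)^2\le d_{\ell j}^2\le M_{\ell+1}^2$. Summing over $i$ gives $\|S^\top z\|^2\le4\alpha^2M_{\ell+1}^2\|z\|^2$. \qed

\subsection{Proof of Lemma~\ref{lem:crude}}

The columns of $Z$ have norm at most $1+\ve$, so $\|Z\|\le2\sqrt r$. For the inverse, we use the classical growth bound for pivoted QR. The numbers $\rho_i=\|P_{i-1}x_i\|$ are nonincreasing, and $|u_i^\top x|\le\rho_i$ for every column $x$ of $X$. Hence $X_k=[u_1,\dots,u_k]\diag(\rho_1,\dots,\rho_k)T_k$, where $T_k$ is unit upper triangular with entries in $[-1,1]$. Back substitution gives $\|t\|_1\le2^k\|T_kt\|_\infty$ for all $t$. In particular, every column of $X$ can be written as $x=X_rt+P_rx$ with $\|t\|_1\le2^r$.

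We claim that $K(P_rX)\le2^{r+1}\ve$. If $P_rX\ne0$, perform one more step of SPA, and take $t$ in the kernel of $[h_1,\dots,h_{r+1}]$ with $\|t\|_1=1$. Then $\ve\ge\|X_{r+1}t\|\ge\rho_{r+1}\|T_{r+1}t\|\ge2^{-r-1}\rho_{r+1}$, which is the claim.

For the pure columns, we obtain $W+N_0=X_rB+P_rY$ with $\|B\|\le2^r\sqrt r$. Therefore
\[
\|I-ZB\|=\|W^\dagger(P_rY-N_0)\|\le2^{r+2}\sqrt r\,\ve\le\tfrac12 ,
\]
and $\|Z^{-1}\|=\|B(ZB)^{-1}\|\le2^{r+1}\sqrt r$. \qed

\end{document}
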